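\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathcal F}
\newcommand{\cE}{\mathcal E}
\newcommand{\cC}{\mathcal C}
\newcommand{\dd}{\mathrm d}
\newcommand{\ethm}{e_{\mathrm{thm}}}
\newcommand{\emech}{e_{\mathrm{mech}}}
\newcommand{\av}[1]{\langle #1\rangle_t}
\numberwithin{equation}{section}

\begin{document}

\title[Energy in a harmonic chain with velocity flips]
{A short proof of the macroscopic energy equation for a harmonic chain
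with random velocity flips}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Komorowski, Olla and Simon on the
diffusive limit of the energy profile in an unpinned periodic harmonic chain
with random velocity flips, including their local equilibrium statement.
The proof rests on one estimate: the sum of the squares of the uncentered
second moments decreases in time. This makes the correlation of two
elongations equicontinuous in their macroscopic distance, which identifies
the non-linear term of the limit equation. The convergence of the energy
holds at each fixed time, and the hypothesis on the initial energy spectrum
is weakened to a law of large numbers for the initial elongation.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A chain of harmonic oscillators whose velocities change sign at random times
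is one of the few mechanical models in which the diffusion of energy can be
derived rigorously. If the chain is unpinned, the elongation is conserved
together with the energy. Komorowski, Olla and Simon \cite{kos} proved that,
on the circle and in the diffusive scaling, the mean profiles of these two
quantities converge to the solution of
\begin{equation}\label{eq:system}
\partial_t r=\frac1{2\gamma}\,\partial^2_{uu}r,\qquad
\partial_t e=\frac1{4\gamma}\,\partial^2_{uu}\Big(e+\frac{r^2}2\Big),
\end{equation}
where $\gamma>0$ is the flip rate. Equivalently, $e$ is the sum of the
\emph{mechanical} energy $\emech=r^2/2$ and of a \emph{thermal} energy that
satisfies
\begin{equation}\label{eq:thermal}
\partial_t\ethm=\frac1{4\gamma}\,\partial^2_{uu}\ethm
+\frac1{2\gamma}(\partial_u r)^2 .
\end{equation}
Our purpose is to give a short and elementary proof of this theorem.

The difficulty lies in the term $r^2$. Write $r_x$ and $p_x$ for the
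microscopic elongations and momenta. The known fluctuation-dissipation
relation of the model, see \cite{bkll,simon}, reduces the problem to
replacing $r_xr_{x+1}$ by $r^2$ and $p_xp_{x+1}$ by $0$. The relative entropy
argument of \cite{simon} relies on moment bounds that were not established,
as explained in \cite{kos}. The proof in \cite{kos} takes another route. Four
Wigner functions are split into mean and fluctuating parts, and their Laplace
transforms are found by inverting a $4\times4$ matrix, whose entries are then
expanded separately at low and at high frequencies.

The closest earlier arguments are those developed by the same authors for
open chains \cite{kos21,kos24}. There the squares of the mean elongations are
shown to converge to $r^2$, and equipartition of energy is proved for the
fluctuations. In \cite{kos24} this is done by solving the equations for the
covariance matrix. In \cite{kos21} it comes from a dissipation identity for
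the sum of the squared covariances. That sum is assumed to be initially of the
order of the size $n$ of the chain, and the means enter the identity through
source terms that have to be estimated.

We use the dissipation mechanism of \cite{kos21}, but apply it to the
\emph{uncentered} second moments. On the circle there is then no source term.
The sum of their squares is $O(n^2)$ by the energy bound alone, and this crude
bound is exactly compensated by the factor $n^2$ of the diffusive time scale.
It follows that the space-time average of $\E[r_xr_{x+\ell}]$, for
$0<\ell<n$, is an equicontinuous function of $\ell/n$. Its value at $\ell=1$
can therefore be read off at macroscopic distances, where it is given by the
law of large numbers for the elongation. This step plays the role of the
two-blocks estimate of \cite{gpv}. We never separate the means from the
fluctuations, and we do not solve the equations for the correlations.
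Equipartition and the limit of the Wigner functions are not used in the proof;
they follow from it in a few lines.

Systems similar to \eqref{eq:system} have been derived for other conservative
noises in \cite{ber,ghm}. For the pinned chain with velocity flips, where the
limit equation is linear, see \cite{luk} and the recent law of large numbers
for the energy in \cite{kos26}. As in \cite{kos}, our results concern the
expected energy of the periodic chain. We do not address the boundary effects
treated in \cite{kos21,kos24}.

\section{Microscopic dynamics}

\subsection{The periodic chain}

Let $\T=\R/\Z$ and $\T_n=\Z/n\Z$, with $n\ge3$. A configuration is a point
$(\mathbf r,\mathbf p)$ of $\Omega_n=\R^{\T_n}\times\R^{\T_n}$. In the
diffusive time scale it evolves by
\begin{equation}\label{eq:dynamics}
\left\{\begin{aligned}
\dd r_x(t)&=n^2\big(p_x(t)-p_{x-1}(t)\big)\,\dd t,\\
\dd p_x(t)&=n^2\big(r_{x+1}(t)-r_x(t)\big)\,\dd t
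-2p_x(t^-)\,\dd\mathcal N_x(\gamma n^2t).
\end{aligned}\right.
\end{equation}
The $\mathcal N_x$, $x\in\T_n$, are independent Poisson processes of rate
one. The initial configuration is independent of them and has law $\mu_n$. We
write $\E_n$ for the expectation. The energy at site $x$ is
$\cE_x=\frac12(r_x^2+p_x^2)$, and $\mathcal H_n=\sum_x\cE_x$ is constant
along every trajectory.

\subsection{Generator}

The process has generator $n^2L$, where
\begin{multline*}
Lf=\sum_{x\in\T_n}\big\{(p_x-p_{x-1})\,\partial_{r_x}f
+(r_{x+1}-r_x)\,\partial_{p_x}f\big\}\\
+\gamma\sum_{x\in\T_n}
\big\{f(\mathbf r,\mathbf p^x)-f(\mathbf r,\mathbf p)\big\}
\end{multline*}
and $\mathbf p^x$ is $\mathbf p$ with $p_x$ replaced by $-p_x$. We abbreviate
$f(\mathbf r(t),\mathbf p(t))$ to $f(t)$. If $f$ is a quadratic form, so is
$Lf$, and both are bounded by a multiple of the conserved quantity
$\mathcal H_n$. Hence, when $\E_n[\mathcal H_n]<\infty$, Dynkin's formula
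gives
\begin{equation}\label{eq:dynkin}
\E_n[f(t)]-\E_n[f(0)]=n^2\int_0^t\E_n[Lf(s)]\,\dd s .
\end{equation}

\subsection{Hydrodynamic equations}

Let $r_0,e_0$ be continuous real functions on $\T$. Let $r(t,u)$ solve the
first equation of \eqref{eq:system} with $r(0,\cdot)=r_0$. It is bounded and
continuous, it is smooth for $t>0$, and
\[
\frac1{\gamma}\int_0^\infty\!\!\int_\T(\partial_ur)^2\,\dd u\,\dd t
\le\int_\T r_0^2\,\dd u .
\]
Thus the source in \eqref{eq:thermal} is integrable. We denote by $\ethm$ the
solution of \eqref{eq:thermal} with initial value $e_0-r_0^2/2$. It is given
by Duhamel's formula, and is a bounded continuous function of $t\ge0$ with
values in $L^1(\T)$. Since $\emech=r^2/2$ satisfies
\[
\partial_t\emech=\frac1{2\gamma}
\big(\partial^2_{uu}\emech-(\partial_ur)^2\big),
\]
the sum $e:=\emech+\ethm$ solves the second equation of \eqref{eq:system},
with $e(0,\cdot)=e_0$.

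\section{Main results}

\subsection{Notations}

For $\xi\in\Z$ we set
\[
\F G(\xi)=\int_\T e^{-2\pi i\xi u}G(u)\,\dd u,\qquad
\widehat r_n(t,\xi)=\frac1n\sum_{x\in\T_n}e^{-2\pi i\xi x/n}\,r_x(t),
\]
and we define $\widehat p_n(t,\xi)$ in the same way. For functions of
$(t,u)$, the transform $\F$ acts on $u$. The system \eqref{eq:system} reads
\begin{align}
\F r(t,\xi)&=e^{-2\pi^2\xi^2t/\gamma}\,\F r_0(\xi),\label{eq:Fr}\\
\F e(t,\eta)+\kappa\int_0^t\F e(s,\eta)\,\dd s
&=\F e_0(\eta)-\frac\kappa2\int_0^t\F(r^2)(s,\eta)\,\dd s,\label{eq:Fe}
\end{align}
where $\xi,\eta\in\Z$ and $\kappa=\pi^2\eta^2/\gamma$. We shall use the
variation of constants formula in the following form: for a locally bounded
measurable $y$ and a constant $b\ge0$,
\begin{equation}\label{eq:voc}
\begin{gathered}
\text{if}\quad y(t)+b\int_0^ty(s)\,\dd s=g(t)\quad\text{for all }t\ge0,\\
\text{then}\quad y(t)=g(t)-b\int_0^te^{-b(t-s)}g(s)\,\dd s .
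\end{gathered}
\end{equation}
The constants $C$, and those implied by $O(\cdot)$, do not depend on $n$ or
on lattice indices. They may depend on the Fourier mode under consideration,
and they are uniform for $t$ in bounded intervals.

\subsection{Assumptions on initial data}

\begin{assumption}\label{ass}
There are continuous real functions $r_0,e_0$ on $\T$ with the following
properties.
\begin{enumerate}
\item[(i)] We have $K:=\sup_n\frac1n\E_n[\mathcal H_n]<\infty$ and, for every
$G\in\cC^\infty(\T)$,
\[
\lim_{n\to\infty}\frac1n\sum_{x\in\T_n}G\Big(\frac xn\Big)\E_n[\cE_x(0)]
=\int_\T G(u)e_0(u)\,\dd u .
\]
\item[(ii)] For every $\xi\in\Z$,
$\ \lim_{n}\E_n\big[|\widehat r_n(0,\xi)-\F r_0(\xi)|^2\big]=0$.
\end{enumerate}
\end{assumption}

\begin{remark}\label{rem:weaker}
Assumption \ref{ass} follows from the hypotheses of
\cite[Assumptions 3.1 and 3.4]{kos}. These consist of (i) with $e_0>0$, the
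conditions
\begin{equation}\label{eq:means}
\E_n[p_x(0)]=0,\qquad\E_n[r_x(0)]=r_0(x/n),
\end{equation}
and the bound $\sup_n\frac1n\sum_{\xi=0}^{n-1}\mathfrak u_n(\xi)^2<\infty$
on the thermal energy spectrum. In our normalization the spectrum is the
$n$-periodic function
\[
\mathfrak u_n(\xi)=\frac n2\,\E_n\Big[|\widehat p_n(0,\xi)|^2
+\big|\widehat r_n(0,\xi)-\E_n[\widehat r_n(0,\xi)]\big|^2\Big].
\]
The bound gives $\mathfrak u_n(\xi)\le C\sqrt n$, so the variance of
$\widehat r_n(0,\xi)$ is $O(n^{-1/2})$. Its mean is a Riemann sum for
$\F r_0(\xi)$, and (ii) follows.
\end{remark}

By conservation of energy, for all $t\ge0$ and $\xi,\ell\in\Z$,
\begin{equation}\label{eq:apriori}
\E_n\big[|\widehat r_n(t,\xi)|^2+|\widehat p_n(t,\xi)|^2\big]\le2K,
\qquad
\frac1n\sum_{x\in\T_n}\E_n\big[|f_x(t)|\big]\le2K,
\end{equation}
where $f_x$ is any of $\cE_x$, $r_xr_{x+\ell}$, $r_xp_{x+\ell}$,
$p_xp_{x+\ell}$.

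\subsection{Formulation of the convergence results}

Assumption \ref{ass} is in force in all the statements below.

\begin{theorem}[Elongation profile]\label{th:r}
For every $t\ge0$ and $\xi\in\Z$,
\[
\lim_{n\to\infty}\E_n\big[|\widehat r_n(t,\xi)-\F r(t,\xi)|^2\big]=0 .
\]
\end{theorem}

\begin{theorem}[Energy profile]\label{th:e}
For every $t\ge0$ and $G\in\cC(\T)$,
\begin{equation}\label{eq:main}
\lim_{n\to\infty}\frac1n\sum_{x\in\T_n}G\Big(\frac xn\Big)\E_n[\cE_x(t)]
=\int_\T G(u)\,e(t,u)\,\dd u ,
\end{equation}
where $e=\emech+\ethm$. Moreover, for every continuous and compactly
supported $G$ on $\R_+\times\T$,
\begin{equation}\label{eq:main-int}
\lim_{n\to\infty}\frac1n\sum_{x\in\T_n}\int_0^\infty
G\Big(t,\frac xn\Big)\E_n[\cE_x(t)]\,\dd t
=\int_0^\infty\!\!\int_\T G\,e\,\dd u\,\dd t .
\end{equation}
\end{theorem}

\begin{theorem}[Local equilibrium]\label{th:le}
Let $\ell\in\Z$, and let $(f_x,\Phi)$ be one of the pairs
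\[
\big(r_xr_{x+\ell},\;r^2+\delta_{\ell,0}\,\ethm\big),\qquad
\big(p_xp_{x+\ell},\;\delta_{\ell,0}\,\ethm\big),\qquad
\big(r_xp_{x+\ell},\;0\big).
\]
Then, for every $G\in L^1(\R_+;\cC(\T))$,
\begin{equation}\label{eq:le}
\lim_{n\to\infty}\frac1n\sum_{x\in\T_n}\int_0^\infty
G\Big(t,\frac xn\Big)\E_n[f_x(t)]\,\dd t
=\int_0^\infty\!\!\int_\T G\,\Phi\,\dd u\,\dd t .
\end{equation}
\end{theorem}

By Remark \ref{rem:weaker}, the limit \eqref{eq:main-int} contains the main
result of \cite{kos}, which is Theorem 3.8 there. Its refinement in terms of
Wigner functions, \cite[Theorem 7.5]{kos}, is recovered in Corollary
\ref{cor:wigner}. Theorem \ref{th:r} is proved in Section \ref{sec:elong},
and the other two theorems in Sections \ref{sec:moments}--\ref{sec:tech}.

\begin{remark}
Condition (ii) cannot be replaced by \eqref{eq:means} alone. Take
$r_x(0)=\sigma\cos(2\pi x/n)$ and $p_x(0)=\sigma\sin(2\pi x/n)$, with one fair
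random sign $\sigma$. The means vanish and $\cE_x(0)=1/2$, so
\eqref{eq:system} would predict $e\equiv1/2$. But Theorem \ref{th:e} applies
for each value of $\sigma$, with $r_0(u)=\sigma\cos(2\pi u)$, and gives in
both cases the same non-constant limit.
\end{remark}

\subsection{Proof of the limit for the elongation}\label{sec:elong}

Fix $\xi$, omit it from the notation, and put
$a_n=1-e^{-2\pi i\xi/n}=O(1/n)$. By \eqref{eq:dynamics},
\begin{equation}\label{eq:modes}
\dd\widehat r_n=n^2a_n\widehat p_n\,\dd t,\qquad
\dd\widehat p_n=-n^2\big(\overline{a_n}\,\widehat r_n
+2\gamma\widehat p_n\big)\,\dd t-2\,\dd M_n,
\end{equation}
where
\[
M_n(t)=\frac1n\sum_{x\in\T_n}e^{-2\pi i\xi x/n}\int_0^tp_x(s^-)
\big(\dd\mathcal N_x(\gamma n^2s)-\gamma n^2\,\dd s\big).
\]
The summands are orthogonal martingales, so
\[
\E_n\big[|M_n(t)|^2\big]=\gamma\int_0^t\sum_{x\in\T_n}\E_n[p_x^2(s)]\,\dd s
\le2\gamma Knt .
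\]
Add $a_n/(2\gamma)$ times the second equation of \eqref{eq:modes} to the
first. With $b_n=n^2|a_n|^2/(2\gamma)$ we obtain
\[
\widehat r_n(t)+b_n\int_0^t\widehat r_n(s)\,\dd s
=\widehat r_n(0)-\frac{a_n}{2\gamma}
\big(\widehat p_n(t)-\widehat p_n(0)+2M_n(t)\big).
\]
The last term has second moment $O(1/n)$, by \eqref{eq:apriori} and the bound
on $M_n$. Therefore \eqref{eq:voc} gives
\[
\E_n\big[|\widehat r_n(t)-e^{-b_nt}\,\widehat r_n(0)|^2\big]=O(1/n).
\]
Since $b_n\to2\pi^2\xi^2/\gamma$, Theorem \ref{th:r} follows from (ii) and
\eqref{eq:Fr}. \qed

\section{Time-dependent second moments}\label{sec:moments}

\subsection{Interlaced coordinates}

It is convenient to list elongations and momenta in a single sequence, a
classical device that is used for instance in \cite{bs}:
\[
z_{2x}=r_x,\qquad z_{2x+1}=p_x .
\]
The indices of $z$ belong to $\T_{2n}$. The Hamiltonian part of $L$ maps
$z_j$ to $z_{j+1}-z_{j-1}$, and the flips act on the odd sites. Hence
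\begin{equation}\label{eq:Lzz}
L(z_jz_m)=(z_{j+1}-z_{j-1})z_m+z_j(z_{m+1}-z_{m-1})
-2\gamma\,c_{j,m}\,z_jz_m .
\end{equation}
Here $c_{j,j}=0$ and, for $j\ne m$, $c_{j,m}$ is the number of odd indices
among $j$ and $m$.

\subsection{Dissipation of the second moments}

The following is the estimate on which the proof rests.

\begin{lemma}\label{lem:diss}
For every $n$,
\[
\int_0^\infty\bigg\{\sum_{x,y}\big(\E_n[r_x(t)p_y(t)]\big)^2
+\sum_{x\ne y}\big(\E_n[p_x(t)p_y(t)]\big)^2\bigg\}\,\dd t
\le\frac{K^2}{2\gamma}.
\]
\end{lemma}

\begin{proof}
Let $D(t)$ be the expression in braces, and
$S_{j,m}(t)=\E_n[z_j(t)z_m(t)]$. By \eqref{eq:dynkin} and \eqref{eq:Lzz},
\[
\frac1{n^2}\frac{\dd}{\dd t}S_{j,m}
=(S_{j+1,m}-S_{j-1,m})+(S_{j,m+1}-S_{j,m-1})-2\gamma\,c_{j,m}S_{j,m}.
\]
Multiply by $2S_{j,m}$ and sum over $j,m\in\T_{2n}$. Each of the two
differences contributes zero, by a shift of the summation index. Thus
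\[
\frac{\dd}{\dd t}\sum_{j,m}S_{j,m}^2
=-4\gamma n^2\sum_{j,m}c_{j,m}S_{j,m}^2=-8\gamma n^2D .
\]
Since $S_{j,m}^2\le S_{j,j}S_{m,m}$, we conclude that
\[
8\gamma n^2\int_0^\infty D(t)\,\dd t\le\sum_{j,m}S_{j,m}(0)^2
\le\Big(\sum_jS_{j,j}(0)\Big)^2\le(2Kn)^2 .\qedhere
\]
\end{proof}

\subsection{Space-time averages}

From now on we fix $\eta\in\Z$. For a family $(f_x)_{x\in\T_n}$ of quadratic
forms we write
\[
\av{f_x}:=\int_0^t\frac1n\sum_{x\in\T_n}e^{-2\pi i\eta x/n}\,
\E_n[f_x(s)]\,\dd s .
\]
Here $x$ is a dummy variable, and the dependence on $n$ is implicit. By the
Cauchy--Schwarz inequality,
$|\av{f_x}|^2\le\frac tn\int_0^t\sum_x(\E_n[f_x(s)])^2\,\dd s$. So Lemma
\ref{lem:diss} yields
\begin{equation}\label{eq:small}
\sum_{\ell=0}^{n-1}\big|\av{r_xp_{x+\ell}}\big|^2
+\sum_{\ell=1}^{n-1}\big|\av{p_xp_{x+\ell}}\big|^2\le\frac Cn .
\end{equation}

This bound does not involve the correlation of the elongations,
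\[
h_n(\ell):=\av{r_xr_{x+\ell}},
\]
but it controls its increments. Indeed, a special case of \eqref{eq:Lzz} is
\[
L(r_xp_{x+\ell})=(p_x-p_{x-1})p_{x+\ell}+r_x(r_{x+\ell+1}-r_{x+\ell})
-2\gamma\,r_xp_{x+\ell},
\]
and $|\av{L(r_xp_{x+\ell})}|\le4K/n^2$ by \eqref{eq:dynkin} and
\eqref{eq:apriori}. Hence, uniformly in $\ell\in\Z$,
\begin{multline}\label{eq:incr}
h_n(\ell+1)-h_n(\ell)=2\gamma\av{r_xp_{x+\ell}}-\av{p_xp_{x+\ell}}\\
+e^{-2\pi i\eta/n}\av{p_xp_{x+\ell+1}}+O(n^{-2}).
\end{multline}

\section{Proof of the limit for the energy}\label{sec:energy}

\subsection{Mechanical energy}

The non-linear term of \eqref{eq:system} is identified by the next
proposition. We deduce it from \eqref{eq:small}, \eqref{eq:incr} and Theorem
\ref{th:r} in Section \ref{sec:tech}.

\begin{proposition}\label{prop:mech}
For every $t\ge0$ and every integer $\ell\ne0$,
\[
\lim_{n\to\infty}\av{r_xr_{x+\ell}}=\int_0^t\F(r^2)(s,\eta)\,\dd s .
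\]
\end{proposition}

\subsection{Closing the equation: proof of Theorem \ref{th:e}}

Put $\phi_j=z_j^2+z_{j-1}z_{j+1}$. Since $c_{j,j+1}=1$, formula
\eqref{eq:Lzz} gives
\[
L(z_j^2)=2(z_jz_{j+1}-z_{j-1}z_j),\qquad
L(z_jz_{j+1})=\phi_{j+1}-\phi_j-2\gamma z_jz_{j+1}.
\]
Together these give the fluctuation-dissipation relation
\begin{equation}\label{eq:fd}
L\Big(z_j^2+\frac1\gamma(z_jz_{j+1}-z_{j-1}z_j)\Big)
=\frac1\gamma(\phi_{j+1}-2\phi_j+\phi_{j-1}).
\end{equation}
Define
\begin{align*}
y_n(t)&:=\frac1{2n}\sum_{j\in\T_{2n}}e^{-\pi i\eta j/n}\,\E_n[z_j^2(t)]\\
&\phantom{:}=\frac1n\sum_{x\in\T_n}e^{-2\pi i\eta x/n}\,\E_n[\cE_x(t)]+O(1/n).
\end{align*}
Multiply \eqref{eq:fd} by $\frac1{2n}e^{-\pi i\eta j/n}$, sum over $j$, and
apply \eqref{eq:dynkin}. After a summation by parts, the term
$z_jz_{j+1}-z_{j-1}z_j$ contributes $O(1/n)$, by \eqref{eq:apriori}. The
second difference on the right produces the factor
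$-4\sin^2(\frac{\pi\eta}{2n})$. Finally, $z_{j-1}z_{j+1}$ equals $r_xr_{x+1}$
for $j=2x+1$ and $p_xp_{x-1}$ for $j=2x$. With
$\kappa_n=\frac{4n^2}\gamma\sin^2(\frac{\pi\eta}{2n})$ we thus obtain
\begin{multline}\label{eq:closed}
y_n(t)+\kappa_n\int_0^ty_n(s)\,\dd s\\
=y_n(0)-\frac{\kappa_n}2\Big(e^{-\pi i\eta/n}\av{r_xr_{x+1}}
+\av{p_xp_{x-1}}\Big)+O(1/n).
\end{multline}

We have $\kappa_n\to\kappa$. The right hand side of \eqref{eq:closed} is
bounded on bounded time intervals, uniformly in $n$. For each $t$ it converges
to the right hand side of \eqref{eq:Fe}, by Assumption \ref{ass}(i),
Proposition \ref{prop:mech} and \eqref{eq:small}. By \eqref{eq:voc} and
dominated convergence, $y_n(t)\to\F e(t,\eta)$ for every $t\ge0$.

This is \eqref{eq:main} for $G(u)=e^{-2\pi i\eta u}$. Trigonometric
polynomials are dense in $\cC(\T)$, so the general case follows from
\eqref{eq:apriori}. Dominated convergence in $t$ then gives
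\eqref{eq:main-int}. \qed

\subsection{Local equilibrium: proof of Theorem \ref{th:le}}

The linear functionals of $G$ on the two sides of \eqref{eq:le} are bounded
on $L^1(\R_+;\cC(\T))$, uniformly in $n$ by \eqref{eq:apriori}. The functions
$\mathbf 1_{[0,t]}(s)\,e^{-2\pi i\eta u}$ span a dense subspace. It therefore
suffices to show that
\[
\av{f_x}\longrightarrow\int_0^t\F\Phi(s,\eta)\,\dd s .
\]
This follows from \eqref{eq:small} and Proposition \ref{prop:mech}, except
when $f_x=r_x^2$ or $f_x=p_x^2$. For these two cases, \eqref{eq:incr} with
$\ell=0$ and Theorem \ref{th:e} give respectively
\begin{align*}
\av{r_x^2-p_x^2}=h_n(1)+o(1)&\longrightarrow\int_0^t\F(r^2)(s,\eta)\,\dd s,\\
\av{r_x^2+p_x^2}&\longrightarrow\int_0^t\F(r^2+2\ethm)(s,\eta)\,\dd s .
\end{align*}
Taking the sum and the difference finishes the proof. \qed

\subsection{Asymptotics of the Wigner functions}

Let $\psi_x=r_x+ip_x$ and $\Psi(t,k)=\sum_xe^{-2\pi ikx}\psi_x(t)$, for
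$k\in\widehat\T_n:=(\frac1n\Z)/\Z$. The Wigner functions of \cite{kos} are
\begin{align*}
W_n^+(t,\eta,k)&=\frac1{2n}\,\E_n\Big[\Psi\Big(t,k+\frac\eta n\Big)
\overline{\Psi(t,k)}\Big],\\
Y_n^+(t,\eta,k)&=\frac1{2n}\,\E_n\Big[\Psi\Big(t,k+\frac\eta n\Big)
\Psi(t,-k)\Big].
\end{align*}
The next statement says that, in the limit, the thermal energy is spread
evenly over the frequencies while the mechanical energy sits at $k=0$. It is
\cite[Theorem 7.5]{kos}, where $\lambda$ is taken sufficiently large.

\begin{corollary}\label{cor:wigner}
For every $\lambda>0$, $\eta\in\Z$ and trigonometric polynomial $J$,
\begin{multline*}
\lim_{n\to\infty}\int_0^\infty e^{-\lambda t}\,
\frac1n\sum_{k\in\widehat\T_n}W_n^+(t,\eta,k)J(k)\,\dd t\\
=\int_0^\infty e^{-\lambda t}\Big\{\F\ethm(t,\eta)\int_\T J(v)\,\dd v
+\F\emech(t,\eta)\,J(0)\Big\}\,\dd t .
\end{multline*}
The same holds for $Y_n^+$, with the term containing $\ethm$ removed.
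\end{corollary}

\begin{proof}
By linearity we may take $J(k)=e^{-2\pi i\ell k}$ with $\ell\in\Z$. Then
\[
\frac1n\sum_{k\in\widehat\T_n}W_n^+(t,\eta,k)J(k)
=\frac1{2n}\sum_{x\in\T_n}e^{-2\pi i\eta x/n}\,
\E_n\big[\psi_x(t)\overline{\psi_{x+\ell}(t)}\big],
\]
and the same identity holds for $Y_n^+$ without the conjugation. Expand the
products and apply Theorem \ref{th:le} with
$G(t,u)=e^{-\lambda t}e^{-2\pi i\eta u}$. The limit profile of
$\frac12\psi_x\overline{\psi_{x+\ell}}$ is $\emech+\delta_{\ell,0}\,\ethm$,
and that of $\frac12\psi_x\psi_{x+\ell}$ is $\emech$. Since $J(0)=1$ and
$\int_\T J=\delta_{\ell,0}$, this is the claim.
\end{proof}

\section{Proof of Proposition \ref{prop:mech}}\label{sec:tech}

Fix $t\ge0$. Let $H_n$ be the continuous function on $[0,1]$ that
interpolates linearly the values
\[
H_n(\ell/n)=h_n(\ell),\qquad1\le\ell\le n-1,
\]
and is constant on $[0,\frac1n]$ and on $[1-\frac1n,1]$. The value $h_n(0)$,
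which contains the thermal energy, is left out on purpose. We show that $H_n$
converges uniformly to the continuous function
\[
H(v):=\int_0^t\!\!\int_\T e^{-2\pi i\eta u}\,r(s,u)\,r(s,u+v)\,\dd u\,\dd s .
\]

\subsection{Compactness}

By \eqref{eq:apriori}, $|h_n|\le2Kt$, and so $|H_n|\le2Kt$. If
$1\le\ell\le n-2$, all three averages on the right of \eqref{eq:incr} appear
in \eqref{eq:small}. Therefore
\[
\int_0^1|H_n'(v)|^2\,\dd v
=n\sum_{\ell=1}^{n-2}|h_n(\ell+1)-h_n(\ell)|^2\le C ,
\]
and consequently $|H_n(v)-H_n(v')|\le C|v-v'|^{1/2}$. By the
Arzel\`a--Ascoli theorem, the sequence $(H_n)$ is relatively compact in
$\cC([0,1])$.

\subsection{Identification of the limit}

Fix $\xi\in\Z$. By the bounds just obtained, the $\xi$-th Fourier coefficient
of $H_n$ differs from its Riemann sum by $o(1)$. Replacing $H_n(0)$ by
$h_n(0)$ changes that sum by $O(1/n)$. Hence
\begin{align*}
\int_0^1e^{-2\pi i\xi v}H_n(v)\,\dd v
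&=\frac1n\sum_{\ell\in\T_n}e^{-2\pi i\xi\ell/n}\,h_n(\ell)+o(1)\\
&=\int_0^t\E_n\big[\widehat r_n(s,\eta-\xi)\,\widehat r_n(s,\xi)\big]\,\dd s
+o(1),
\end{align*}
where the second equality is the change of variables $y=x+\ell$. By Theorem
\ref{th:r}, \eqref{eq:apriori} and dominated convergence, the right hand side
tends to
\[
\int_0^t\F r(s,\eta-\xi)\,\F r(s,\xi)\,\dd s
=\int_0^1e^{-2\pi i\xi v}H(v)\,\dd v .
\]
Every limit point of $(H_n)$ is thus a continuous function with the same
Fourier coefficients as $H$. It follows that $H_n\to H$ uniformly on $[0,1]$.

For fixed $\ell\ge1$ and $n>\ell$ we have $h_n(\ell)=H_n(\ell/n)$ and
$h_n(-\ell)=H_n(1-\ell/n)$. Both converge to
\[
H(0)=H(1)=\int_0^t\F(r^2)(s,\eta)\,\dd s ,
\]
which proves the proposition. \qed

\end{document}
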